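\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\let\bs\boldsymbol
\def\mm{\bs m}\def\vv{\bs v}\def\uu{\bs u}\def\ww{\bs w}\def\ee{\bs e}
\def\dd{\bs d}\def\ff{\bs f}\def\gb{\bs g}\def\hh{\bs h}\def\qq{\bs q}
\def\zz{\bs z}\def\yy{\bs y}\def\xx{\bs x}\def\pp{\bs p}\def\rr{\bs r}
\def\bxi{\bs\xi}\def\bze{\bs\zeta}\def\bps{\bs\psi}\def\bph{\bs\phi}
\def\vp{\bs\varphi}\def\bch{\bs\chi}\def\bio{\bs\iota}
\def\La{\bs\Lambda}\def\bpi{\bs\pi}\def\bPi{\bs\Pi}
\def\LL{\bs L}\def\HH{\bs H}\def\WW{\bs W}
\def\Ih{\mathcal I_h}\def\Jh{\mathcal J_h}\def\Th{\mathcal T_h}
\def\Vh{\bs V_{\!h}}\def\Mh{\bs{\mathcal M}_h}\def\Kh{\bs{\mathcal K}_h}
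\def\Xh{\mathcal X_h}\def\OO{\mathcal O}\def\R{\mathbb R}
\def\lex{\ell_{\rm ex}^2}\def\dt{\mathrm d_t}\def\dtt{\,\mathrm dt}
\def\Hc{\HH({\rm curl})}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Unconditional second-order convergence of a tangent plane integrator for the (eddy current) Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tangent plane integrator of [Alouges et al.\ (Numer.\ Math., 128, 2014)] and its implicit-explicit version of [Di Fratta et al.\ (arXiv:1711.10715)] are linear and formally of almost second order in time. Their convergence theory needs weakly acute meshes and an artificial stabilization, which lowers the order. We prove that the stabilization can be dropped. We also remove the angle condition by means of an explicit weight in the right-hand side, which equals one on weakly acute elements. On arbitrary shape-regular meshes, and without any relation between the mesh-size $h$ and the time-step size $k$, a subsequence of the approximations converges to a weak solution of the Landau--Lifshitz--Gilbert equation. For smooth solutions, the error in $L^\infty(0,T;H^1)$ is $\OO(h+k^2)$. Both results, including the energy inequality, extend to the decoupled integrator for the system with eddy currents.
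\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art}
The Landau--Lifshitz--Gilbert equation (LLG) governs the magnetization of a ferromagnet. Its solutions have unit length and obey an energy law. In general, only weak solutions are known to exist globally~\cite{AS92}. An integrator should therefore converge to a weak solution for rough data, and at the optimal rate for smooth solutions. Preferably, both properties hold \emph{unconditionally}, i.e., without a relation between the mesh-size $h$ and the time-step size $k$.

Unconditional convergence to weak solutions goes back to~\cite{BP06} for the nonlinear midpoint rule and to~\cite{Alo08} for the first-order tangent plane scheme, which consists of one linear solve and a nodal projection onto the sphere. The formal order of the latter is raised in~\cite{AKST14}. Di Fratta, Pfeiler, Praetorius, Ruggeri, and Stiftner~\cite{DPPRS} add an implicit-explicit (IMEX) treatment of lower-order terms in the spirit of~\cite{PRS18}, spin torques, and the coupling with eddy currents (ELLG). Their main results, \cite[Theorems~4 and~9]{DPPRS}, are our starting point. They have four limitations.

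First, the scheme contains a stabilization $\rho$ with $\rho/k\to\infty$, so that its consistency error $k^2+k\rho$ is not $\OO(k^2)$. The choice $\rho=0$ is covered only for $k=o(h)$. Second, the mesh must be quasi-uniform and weakly acute. The angle condition ensures that the nodal projection does not increase the exchange energy~\cite{Bar05}, and it is hard to meet in three dimensions. Third, the energy inequality is obtained under additional $L^3$-assumptions and, for ELLG, only for $k=o(h^2)$. Fourth, the order is only formal. An a~priori error estimate for the schemes of~\cite{AKST14,DPPRS} is listed as open in~\cite[Section~1]{AFP25}.

Error estimates are available for related methods. Projection-free tangent plane schemes, which satisfy the constraint only approximately, are treated in~\cite{FT17} (first order) and~\cite{AFKL21} (BDF methods, under a step-size restriction). The projection-free BDF2 scheme of~\cite{AFP25} converges unconditionally on quasi-uniform meshes. Its energy inequality is proved under an additional condition, which holds for $k=o(h^2)$, and rates are the subject of a companion paper. For the first-order scheme with nodal projection, \cite{ALS25} proves an optimal $H^1$-estimate for $h^{7/4}\lesssim k\lesssim h$. Mass-lumped projection methods are analyzed under step-size conditions in~\cite{GLW22,HLLWY26}; see~\cite{CN25} for a Crank--Nicolson variant. Recently, \cite{CY26} obtained an unconditional bound $\OO(k+h^2)$ in $L^2$ for a first-order mass-lumped scheme for the harmonic map flow on Cartesian meshes.

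\subsection{Contributions of the present work}
We remove the four limitations above.

$\bullet$ The stabilization is not needed. The nodal projection itself dissipates energy, and we show that this suffices to pass to the limit for $\rho=0$.

$\bullet$ On elements with an obtuse dihedral angle, we multiply the explicit part of the exchange term by a computable weight. The weight has no free parameter and leaves the system matrix unchanged. The resulting scheme is unconditionally energy stable on every shape-regular mesh. On weakly acute meshes, it is exactly the scheme of~\cite{DPPRS}.

$\bullet$ The limit satisfies the energy inequality without $L^3$-assumptions and, also for ELLG, without a CFL condition.

$\bullet$ For smooth solutions of LLG and ELLG, we prove the unconditional error bound $\OO(h+k^2+k\rho)$ in the energy norm. For $\rho=0$, this is the optimal order $\OO(h+k^2)$.

To our knowledge, no other linear integrator with exact nodal constraint is known to have both unconditional convergence to weak solutions and an unconditional second-order error bound.

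Several ingredients come from earlier work. The compactness argument is that of~\cite{Alo08}, the edgewise view of the projection is from~\cite{Bar05}, and the Taylor expansion behind the scheme is from~\cite{AKST14}. The weight can be read as a convex-concave splitting in the sense of~\cite{Eyr98}. As in~\cite{FT17,AFKL21}, the error equation is tested with a projected velocity error. Our estimate needs no smallness of the error, and is thus a discrete counterpart of weak-strong uniqueness~\cite{DS14,DIP20}.

\subsection{Outline}
Sections~\ref{sec:llg} and~\ref{sec:ellg} contain the algorithms and the main results for LLG (Theorem~\ref{thm:llg}) and ELLG (Theorem~\ref{thm:ellg}). Section~\ref{sec:local} studies the nodal projection on a single element. The two theorems are proved in Sections~\ref{sec:proofllg} and~\ref{sec:proofellg}.

\subsection{General notation}
We write $\ip\cdot\cdot_U$ and $\|\cdot\|_U$ for the scalar product and the norm of $L^2(U)$, and we omit $U$ if it is the ferromagnetic domain $\omega$. The norm of $H^1(\omega)$ is $\|\cdot\|_1$. Matrices carry the Frobenius product $A:B$ and norm $|A|$. The constants $C$ and those hidden in $\lesssim$, $\simeq$, and $\OO(\cdot)$ do not depend on $h$, $k$, $\rho$, the element, or the time index.

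\section{Landau--Lifshitz--Gilbert equation}\label{sec:llg}

\subsection{LLG and weak solutions}
Let $\omega\subset\R^3$ be a bounded polyhedral Lipschitz domain, let $T,\alpha,\ell_{\rm ex}>0$, and set $\omega_T:=(0,T)\times\omega$. Given $\mm^0\in\HH^1(\omega)$ with $|\mm^0|=1$, we consider
\begin{equation}\label{eq:llg}
\partial_t\mm=-\mm\times(\lex\Delta\mm+\gb)+\alpha\,\mm\times\partial_t\mm\ \text{ in }\omega_T,\qquad
\partial_{\bs n}\mm=\bs0\ \text{ on }\partial\omega,\qquad \mm(0)=\mm^0.
\end{equation}
For LLG, the lower-order field is $\gb:=\ff+\La(\mm)$ with $\La:=\bpi+\bPi$. Here, $\ff\in C^1([0,T];\LL^2(\omega))$ is the applied field. The operator $\bpi$ is linear, bounded, and self-adjoint on $\LL^2(\omega)$ (stray field, anisotropy), while $\bPi:\HH^1(\omega)\cap\LL^\infty(\omega)\to\LL^2(\omega)$ may be nonlinear (spin torques). The energy is
\[
\mathcal E(t,\mm):=\frac{\lex}2\|\nabla\mm\|^2-\frac12\ip{\bpi(\mm)}\mm-\ip{\ff(t)}\mm .
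\]

\begin{definition}[\cite{AS92,DPPRS}]\label{def:llg}
A weak solution of LLG is a function $\mm$ such that

(i) $\mm\in\HH^1(\omega_T)\cap L^\infty(0,T;\HH^1(\omega))$ and $|\mm|=1$ a.e.;

(ii) the trace of $\mm$ at $t=0$ is $\mm^0$;

(iii) every $\vp\in\HH^1(\omega_T)$ satisfies
\begin{equation}\label{eq:weak}
\ip{\partial_t\mm-\alpha\,\mm\times\partial_t\mm+\mm\times\gb}\vp_{\omega_T}=\lex\ip{\mm\times\nabla\mm}{\nabla\vp}_{\omega_T};
\end{equation}

(iv) almost every $\tau\in(0,T)$ satisfies
\begin{equation}\label{eq:energyineq}
\mathcal E(\tau,\mm(\tau))+\int_0^\tau\big(\alpha\|\partial_t\mm\|^2+\ip{\partial_t\ff}\mm-\ip{\bPi(\mm)}{\partial_t\mm}\big)\dtt\le\mathcal E(0,\mm^0).
\end{equation}
\end{definition}

\subsection{Time discretization}
Let $k=T/N\le1$ and $t_i:=ik$, also for half-integer $i$. For a sequence $(\vp_h^i)$, put $\vp_h^{i+1/2}:=(\vp_h^{i+1}+\vp_h^i)/2$ and $\dt\vp_h^{i+1}:=(\vp_h^{i+1}-\vp_h^i)/k$. Its piecewise affine interpolant in time is $\vp_{hk}$. On $[t_i,t_{i+1})$, the functions $\vp_{hk}^=$, $\vp_{hk}^-$, and $\overline\vp_{hk}$ take the values $\vp_h^{i-1}$, $\vp_h^i$, and $\vp_h^{i+1/2}$, respectively.

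\subsection{Space discretization}
Let $\Th$ be a conforming tetrahedral mesh of $\omega$, with $h_K:=\operatorname{diam}K$ and $h:=\max_Kh_K$. Our only assumption is shape-regularity: $h_K^3\le\kappa|K|$ for all $K\in\Th$, with fixed $\kappa$. Let $\Vh$ be the space of continuous, piecewise affine vector fields, and let $\Ih$ denote nodal interpolation. The set $\Mh\subset\Vh$ consists of the fields with unit length at all nodes. For $\mm_h\in\Mh$, the space $\Kh(\mm_h)\subset\Vh$ consists of the fields which are orthogonal to $\mm_h$ at all nodes.

Let $\phi_x$ be the barycentric coordinate of a vertex $x$ of $K$. For the six edges $E=xy$ of $K$, define
\begin{equation}\label{eq:gamma}
c_E:=-\nabla\phi_x\cdot\nabla\phi_y,\qquad
\nu:=h_K^2\sum_E\max\{-c_E,0\},\qquad
\gamma:=16\,\nu(1+\nu)\,h_K^2 .
\end{equation}
These quantities depend on $K$, and we view them as piecewise constant functions. Shape-regularity gives $|c_E|\lesssim h_K^{-2}$, $\nu\lesssim1$, and $\gamma\lesssim h_K^2$. Moreover, $\gamma|_K=0$ if and only if $K$ is weakly acute, i.e., has no obtuse dihedral angle. For $A\in\R^{3\times3}$, set
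\begin{equation}\label{eq:F}
F(A):=\frac{|A|^2}{1+\gamma|A|^2},\qquad a(A):=\frac1{(1+\gamma|A|^2)^2},\qquad\text{so that}\quad F'(A)=2a(A)A.
\end{equation}
By an inverse estimate,
\begin{equation}\label{eq:equiv}
\gamma|\nabla\vp_h|^2\lesssim1\quad\text{and}\quad F(\nabla\vp_h)\simeq|\nabla\vp_h|^2\qquad\text{for all }\vp_h\in\Vh\text{ with }|\vp_h|\le2 .
\end{equation}

\subsection{Second-order tangent plane scheme}
Fix a function $M(k)>0$ with $M(k)\to\infty$ and $kM(k)\to0$ as $k\to0$. Following~\cite{AKST14}, let
\[
W(s):=\alpha+\frac k2\min\{s,M(k)\}\quad(s\ge0),\qquad
W(s):=\frac{\alpha}{1+\frac k{2\alpha}\min\{-s,M(k)\}}\quad(s<0).
\]
This function is Lipschitz continuous with constant $k/2$, and
\begin{equation}\label{eq:W}
|W(s)-\alpha|\le\frac{kM(k)}2\quad(s\in\R),\qquad
\Big|W(s)-\alpha-\frac{ks}2\Big|\le\frac{k^2s^2}{4\alpha}\quad(|s|\le M(k)).
\end{equation}
We always take $k$ so small that $|W-\alpha|\le\alpha/2$. Let $\La_h:\Mh\to\LL^2(\omega)$ and $\La_h^i:\Vh\times\Mh\times\Mh\to\LL^2(\omega)$ be approximations of $\La$, where $\La_h^i$ is affine in its first argument. Finally, let $\rho\in[0,1]$. It may depend on $h$ and $k$ in any way, and the case of main interest is $\rho=0$.

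\begin{algorithm}\label{alg:llg}
\textbf{Input:} $\mm_h^{-1}:=\mm_h^0\in\Mh$. \textbf{Loop:} For $i=0,\dots,N-1$:

(a) With $\widehat\gb_h^i:=\ff(t_i)+\La_h(\mm_h^i)$, compute $\lambda_h^i:=-\lex|\nabla\mm_h^i|^2+\widehat\gb_h^i\cdot\mm_h^i$ and $a_h^i:=a(\nabla\mm_h^i)$.

(b) With $\gb_h^i:=\ff(t_{i+1/2})+\La_h^i(\vv_h^i;\mm_h^i,\mm_h^{i-1})$, determine $\vv_h^i\in\Kh(\mm_h^i)$ from
\begin{equation}\label{eq:scheme}
\ip{W(\lambda_h^i)\vv_h^i+\mm_h^i\times\vv_h^i}\bph+\frac{\lex}2k(1+\rho)\ip{\nabla\vv_h^i}{\nabla\bph}
=-\lex\ip{a_h^i\nabla\mm_h^i}{\nabla\bph}+\ip{\gb_h^i}\bph
\end{equation}
for all $\bph\in\Kh(\mm_h^i)$.

(c) Set $\mm_h^{i+1}:=\Ih\big((\mm_h^i+k\vv_h^i)/|\mm_h^i+k\vv_h^i|\big)\in\Mh$.

\noindent\textbf{Output:} $\mm_h^0,\dots,\mm_h^N$.
\end{algorithm}

\begin{remark}
(i) The only change to~\cite[Algorithm~2]{DPPRS} is the weight $a_h^i$. It equals $1$ on weakly acute elements, and it is $1+\OO(h_K^2)$ wherever $\nabla\mm_h^i$ is bounded.

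(ii) Let $\bpi_h$ be a discretization of $\bpi$, and let $\bs D(\mm,\yy)$ be the derivative of $\bPi$ at $\mm$ in the direction $\yy$. The Adams--Bashforth choice of~\cite{DPPRS} is $\La_h:=\bpi_h+\bPi$ and
\begin{equation}\label{eq:AB}
\La_h^i:=\bpi_h\big(\mm_h^i+\tfrac12\yy_h^i\big)+\bPi(\mm_h^i)+\tfrac12\bs D(\mm_h^i,\yy_h^i),\qquad
\yy_h^i:=\begin{cases}k\vv_h^0,&i=0,\\ \mm_h^i-\mm_h^{i-1},&i\ge1.\end{cases}
\end{equation}
After the first step, all lower-order terms are then explicit.
\end{remark}

\subsection{Main theorem for LLG integration}
Abbreviate $\La_h^i(\bps):=\La_h^i(\bps;\mm_h^i,\mm_h^{i-1})$. For convergence to weak solutions, we use the following assumptions. They follow from those of~\cite[Theorem~4(ii)]{DPPRS}.
\begin{itemize}
\item[(A1)] $\|\La_h^i(\bps)-\La_h^i(\widetilde\bps)\|\le Ck\|\bps-\widetilde\bps\|_1$ for all $\bps,\widetilde\bps\in\Vh$.
\item[(A2)] $\ip{\La_h^i(\vv_h^i)}{\vv_h^i}\le C\|\vv_h^i\|\,\big(k\|\vv_h^i\|_1+\|\mm_h^i\|_1+\|\mm_h^{i-1}\|_1\big)$.
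\item[(A3)] If, along a subsequence, $\vv_{hk}^-$ converges weakly and $\mm_{hk}^-,\mm_{hk}^=$ converge strongly in $\LL^2(\omega_T)$, the latter two to $\mm\in L^\infty(0,T;\HH^1(\omega))$, then the piecewise constant function with values $\La_h^i(\vv_h^i)$ converges weakly in $\LL^2(\omega_T)$ to $\La(\mm)$.
\item[(A4)] $\mm_h^0\rightharpoonup\mm^0$ in $\HH^1(\omega)$.
\end{itemize}
For the error estimate, we need a smooth solution $\mm$ and accurate lower-order terms.
\begin{itemize}
\item[(B1)] $\mm\in C^3([0,T];\WW^{2,\infty}(\omega))$ solves~\eqref{eq:llg}, and $\gb\in\LL^\infty(\omega_T)\cap C^1([0,T];\LL^2(\omega))$.
\item[(B2)] With $\mm(t_{-1}):=\mm^0$, it holds that
\begin{multline*}
\|\La_h(\mm_h^i)-\La(\mm(t_i))\|+\|\La_h^i(\vv_h^i)-\La(\mm(t_{i+1/2}))\|\\
\le C\big(h+k^2+\|\mm_h^i-\mm(t_i)\|_1+\|\mm_h^{i-1}-\mm(t_{i-1})\|_1+k\|\vv_h^i-\partial_t\mm(t_i)\|_1\big).
\end{multline*}
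\end{itemize}
Lemma~\ref{lem:AB} below verifies (A1) and (B2) for the choice~\eqref{eq:AB}.

\begin{theorem}\label{thm:llg}
Let the meshes be shape-regular, let $\rho\in[0,1]$, and suppose {\rm(A1)}.

{\rm(i)} There is $k_0>0$, independent of $h$, such that Algorithm~\ref{alg:llg} is well-defined for $k\le k_0$, and
\begin{equation}\label{eq:law}
\frac{\lex}2\int_\omega F(\nabla\mm_h^{i+1})+k\ip{W(\lambda_h^i)\vv_h^i}{\vv_h^i}\le\frac{\lex}2\int_\omega F(\nabla\mm_h^i)+k\ip{\gb_h^i}{\vv_h^i}.
\end{equation}

{\rm(ii)} Suppose {\rm(A2)--(A4)}, and let $h,k\to0$ in any way. Then, a subsequence of $\mm_{hk}$ has a weak limit $\mm$ in $\HH^1(\omega_T)$, and $\mm$ satisfies Definition~\ref{def:llg}{\rm(i)--(iii)}.

{\rm(iii)} If, in addition, the convergences to $\La(\mm)$ in {\rm(A3)} and to $\mm^0$ in {\rm(A4)} are strong, then~\eqref{eq:energyineq} holds for every $\tau\in(0,T]$. In particular, $\mm$ is a weak solution.

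{\rm(iv)} Suppose {\rm(B1)--(B2)}. Then, there are $C,k_1>0$ such that, for all $h$ and all $k\le k_1$,
\begin{equation}\label{eq:error}
\max_{0\le j\le N}\|\mm(t_j)-\mm_h^j\|_1+\Big(k\sum_{i=0}^{N-1}\|\partial_t\mm(t_{i+1/2})-\dt\mm_h^{i+1}\|^2\Big)^{1/2}
\le C\big(\|\mm^0-\mm_h^0\|_1+h+k^2+k\rho\big).
\end{equation}
Here, $C$ and $k_1$ depend only on $\omega$, $T$, $\alpha$, $\ell_{\rm ex}$, $\kappa$, $M(\cdot)$, and the bounds in {\rm(A1)}, {\rm(B1)}, and {\rm(B2)}.
\end{theorem}

\begin{remark}
(i) On weakly acute meshes, Theorem~\ref{thm:llg} concerns the unmodified scheme of~\cite{DPPRS} and contains~\cite[Theorem~4]{DPPRS}. It gives the rate $h+k^2|\log k|$ for the choice $\rho=|k\log k|$ made there, and the rate $h+k^2$ for $\rho=0$.

(ii) Replacing $W$ by $\alpha$ and taking $\rho=2\theta-1$ gives the (weighted) $\theta$-scheme of~\cite{Alo08} with $1/2\le\theta\le1$. The proofs apply without change, except that the residual in~\eqref{eq:consistent} is $\OO(k)$. Hence, Theorem~\ref{thm:llg} holds for this scheme with the rate $h+k$.

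(iii) We do not decide whether the scheme \emph{without} the weight converges unconditionally on meshes with obtuse elements. Neither do we prove an $L^2$-rate of order $h^2$. The regularity (B1) is an assumption, which is used only in part (iv).
\end{remark}

\section{Landau--Lifshitz--Gilbert equation with eddy currents}\label{sec:ellg}

\subsection{ELLG and weak solutions}
Let $\Omega\supseteq\omega$ be a bounded polyhedral Lipschitz domain, and write $\Omega_T:=(0,T)\times\Omega$ and $\Hc:=\HH({\rm curl};\Omega)$. Functions on $\omega$ are extended by zero. Given $\mu_0>0$ and $\sigma\in L^\infty(\Omega)$ with $\sigma\ge\sigma_0>0$, let $\mathfrak c(\hh,\bze):=\ip{\sigma^{-1}\nabla\times\hh}{\nabla\times\bze}_\Omega$. ELLG consists of~\eqref{eq:llg} with $\gb:=\ff+\La(\mm)+\hh|_\omega$ and of
\begin{equation}\label{eq:eddy}
\mu_0\ip{\partial_t\hh+\partial_t\mm}\bze_\Omega+\mathfrak c(\hh,\bze)=0\quad\text{for all }\bze\in\Hc,\qquad\hh(0)=\hh^0\in\Hc.
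\end{equation}

\begin{definition}[\cite{DPPRS}]\label{def:ellg}
A weak solution of ELLG is a pair $(\mm,\hh)$ such that

(i) $\mm$ satisfies Definition~\ref{def:llg}(i)--(iii) with the present $\gb$;

(ii) $\hh\in H^1(0,T;\LL^2(\Omega))\cap L^\infty(0,T;\Hc)$ satisfies~\eqref{eq:eddy} for almost every $t$;

(iii) for almost every $\tau$, inequality~\eqref{eq:energyineq} holds with $\frac12\|\hh(\tau)\|_\Omega^2+\mu_0^{-1}\int_0^\tau\mathfrak c(\hh,\hh)\dtt$ added on the left and $\frac12\|\hh^0\|_\Omega^2$ added on the right.
\end{definition}

\subsection{Discretization}
Let $\Th$ now be a shape-regular mesh of $\Omega$ such that $\overline\omega$ is a union of elements. The spaces of Section~\ref{sec:llg} refer to this submesh. Let $\Xh\subset\Hc$ be the space of piecewise affine edge elements~\cite{Ned86}. Set
\[
\hh_h^{i,\Theta}:=\Theta_{i1}\hh_h^{i-1}+\Theta_{i2}\hh_h^i+\Theta_{i3}\hh_h^{i+1},
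\]
where the coefficients are uniformly bounded and $\Theta_{i1}+\Theta_{i2}+\Theta_{i3}=1$. The choice proposed in~\cite{DPPRS} is
\begin{equation}\label{eq:Theta}
\hh_h^{0,\Theta}=\hh_h^{1/2},\qquad\hh_h^{i,\Theta}=\tfrac32\hh_h^i-\tfrac12\hh_h^{i-1}\quad(i\ge1).
\end{equation}
With this choice, each step $i\ge1$ of the following algorithm consists of two successive linear solves.

\begin{algorithm}\label{alg:ellg}
\textbf{Input:} $\mm_h^{-1}:=\mm_h^0\in\Mh$ and $\hh_h^{-1}:=\hh_h^0\in\Xh$. \textbf{Loop:} For $i=0,\dots,N-1$:

(a)--(c) Proceed as in Algorithm~\ref{alg:llg}, with $\hh_h^i$ added to $\widehat\gb_h^i$ and $\hh_h^{i,\Theta}$ added to $\gb_h^i$.

(d) Determine $\hh_h^{i+1}\in\Xh$ from
\begin{equation}\label{eq:eddyh}
\mu_0\ip{\dt\hh_h^{i+1}+\dt\mm_h^{i+1}}{\bze_h}_\Omega+\mathfrak c(\hh_h^{i+1/2},\bze_h)=0\quad\text{for all }\bze_h\in\Xh.
\end{equation}
\textbf{Output:} $(\mm_h^i,\hh_h^i)$ for $i=0,\dots,N$.
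\end{algorithm}

\subsection{Main theorem for ELLG integration}

\begin{theorem}\label{thm:ellg}
Let the meshes be shape-regular, let $\rho\in[0,1]$, and suppose {\rm(A1)}.

{\rm(i)} There is $k_0>0$, independent of $h$, such that Algorithm~\ref{alg:ellg} is well-defined for $k\le k_0$.

{\rm(ii)} Suppose {\rm(A2)--(A4)} and $\hh_h^0\rightharpoonup\hh^0$ in $\Hc$, and let $h,k\to0$ in any way. Then, a subsequence of $(\mm_{hk},\hh_{hk})$ has a weak limit $(\mm,\hh)$ in $\HH^1(\omega_T)\times\LL^2(\Omega_T)$, which satisfies Definition~\ref{def:ellg}{\rm(i)--(ii)}.

{\rm(iii)} Suppose, in addition, the strong convergences of Theorem~\ref{thm:llg}{\rm(iii)} and $\hh_h^0\to\hh^0$ in $\LL^2(\Omega)$. Then, $\hh_{hk}\to\hh$ strongly in $\LL^2(\Omega_T)$ along this subsequence, and $(\mm,\hh)$ is a weak solution.

{\rm(iv)} Let $(\mm,\hh)$ solve ELLG, and suppose {\rm(B1)--(B2)} and~\eqref{eq:Theta}. Suppose that $\hh\in C^3([0,T];\LL^2(\Omega))\cap C^1([0,T];\Hc)$, and that its restrictions to $\omega$ and $\Omega\setminus\overline\omega$ belong to $C^1([0,T];\HH^2)$. Then, there are $C,k_1>0$ such that, for all $h$ and all $k\le k_1$, both the left-hand side of~\eqref{eq:error} and $\max_j\|\hh(t_j)-\hh_h^j\|_{\Hc}$ are bounded by
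\[
C\big(\|\mm^0-\mm_h^0\|_1+\|\hh^0-\hh_h^0\|_{\Hc}+h+k^2+k\rho\big).
\]
\end{theorem}

\section{Elementwise analysis of the nodal projection}\label{sec:local}

Fix $K\in\Th$. For an edge $E=xy$ of $K$, write $[\varphi]:=\varphi_x-\varphi_y$ and $\{\varphi\}:=(\varphi_x+\varphi_y)/2$, where subscripts denote nodal values. Every bilinear product satisfies $[\varphi\psi]=\{\varphi\}[\psi]+[\varphi]\{\psi\}$. Since $\sum_x\nabla\phi_x=0$, affine functions satisfy
\begin{equation}\label{eq:edge}
\nabla\vp:\nabla\bps=\sum_Ec_E\,[\vp]\cdot[\bps],\qquad|[\vp]|\le h_K|\nabla\vp|,\qquad\sum_E|c_E|\,|[\vp]|^2\simeq|\nabla\vp|^2 .
\end{equation}
They also satisfy $\|\vp\|_{L^p(K)}^p\simeq|K|\,|\vp|_K^p$ for $p=1,2$, where $|\vp|_K:=\max_K|\vp|$. We use this without comment to turn nodal bounds into integral bounds. Finally,
\begin{equation}\label{eq:polar}
|\zz-\zz'|^2=(|\zz|-|\zz'|)^2+|\zz|\,|\zz'|\,\Big|\frac\zz{|\zz|}-\frac{\zz'}{|\zz'|}\Big|^2\quad\text{for }\zz,\zz'\in\R^3\setminus\{\bs0\}.
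\end{equation}
In particular, normalization is $1$-Lipschitz on $\{|\zz|\ge1\}$.

The first lemma measures the effect of negative coefficients $c_E$.

\begin{lemma}\label{lem:edge}
Let $\vp$ be affine on $K$, let $r,\delta\ge0$, and let $r^2\le\beta_E\le(r+\delta)^2$ for all $E$. With $\Sigma:=\sum_Ec_E\beta_E|[\vp]|^2$ and $\Gamma:=\nu(1+\nu)\delta^2|\nabla\vp|^2$, it holds that
\[
\Sigma+\Gamma\ge0\qquad\text{and}\qquad\sum_E|c_E|\,\beta_E|[\vp]|^2\le4(1+\nu)(\Sigma+2\Gamma).
\]
\end{lemma}

\begin{proof}
The definition of $\nu$ gives $\sum_{c_E<0}|c_E||[\vp]|^2\le\nu|\nabla\vp|^2$. Splitting $\beta_E=r^2+(\beta_E-r^2)$, we get $\Sigma\ge(r^2-\nu(2r\delta+\delta^2))|\nabla\vp|^2$. This means that $\Sigma+\Gamma\ge(r-\nu\delta)^2|\nabla\vp|^2\ge0$. Since $(r+\delta)^2\le2(r-\nu\delta)^2+2(1+\nu)^2\delta^2$, it follows that
\[
\sum_E|c_E|\beta_E|[\vp]|^2\le\Sigma+2\nu(r+\delta)^2|\nabla\vp|^2\le(1+4\nu)(\Sigma+\Gamma)+4(1+\nu)\Gamma.\qedhere
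\]
\end{proof}

The defect $\Gamma$ leads to a quartic error term, which the density $F$ is designed to absorb. Let $\vartheta(t):=t/(1+t)$. On $[0,\infty)$, this function is increasing and subadditive, and $\vartheta(t)\le\min\{1,t\}\le2\vartheta(t)$.

\begin{lemma}\label{lem:F}
Let $A,B,A^+\in\R^{3\times3}$ and $\epsilon\ge0$ satisfy
$|A^+|^2\le|A+B|^2+\frac\gamma{16}|B|^2|A^+|^2+\epsilon$.
With $R:=\max\{|A|,|A+B|\}$ and $\theta:=\vartheta(\gamma R^2)$, it holds that
\[
F(A^+)-F(A)+\frac\theta8|B|^2\le2a(A)A:B+|B|^2+2\epsilon .
\]
\end{lemma}

\begin{proof}
Write $X:=|A|$, $Y:=|A^+|$, $Z:=|A+B|$, $V:=|B|\le X+Z$, and $a:=a(A)$. Since $2A:B=Z^2-X^2-V^2$, a direct computation gives
\[
S:=2aA:B+V^2+F(A)-F(A+B)=(1-a)V^2+\frac{a\gamma(Z^2-X^2)^2}{1+\gamma Z^2}.
\]
If $Z\le2X$, then $1-a\ge\vartheta(\gamma X^2)\ge\theta/4$. If $Z>2X$, then $R=Z$ and $Z^2-X^2\ge ZV/2$, so that $S\ge(1-a+a\theta/4)V^2$. In both cases, $S\ge\theta V^2/4$.

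It remains to show that $F(A^+)-F(A+B)\le\theta V^2/8+2\epsilon$. We may assume $Y>Z$. Then,
\[
F(A^+)-F(A+B)\le\frac{Y^2-Z^2}{1+\gamma Y^2}\le\frac1{16}\vartheta(\gamma Y^2)V^2+\epsilon .
\]
If $\gamma V^2\le8$, the hypothesis gives $Y^2\le2Z^2+2\epsilon$. Hence, $\vartheta(\gamma Y^2)\le2\theta+2\gamma\epsilon$, and the claim follows. If $\gamma V^2>8$, then $\gamma R^2>2$, and the claim follows from $\vartheta(\gamma Y^2)\le1\le2\theta$.
\end{proof}

Now let $\mm\in\Mh$ and $\bxi\in\Kh(\mm)$. Define the piecewise affine functions
\begin{equation}\label{eq:objects}
\zz:=\mm+\bxi,\quad s:=\Ih|\zz|,\quad\mm^+:=\Ih(\zz/s),\quad\eta:=\Ih(1-1/s),\quad\bps:=\Ih(\eta\bxi)\in\Kh(\mm).
\end{equation}
At the nodes, $s=(1+|\bxi|^2)^{1/2}$, $0\le\eta<1$, and $|\bxi|^2/s^2\le2\eta$. Since $[\eta]=[s]/(s_xs_y)$ and $|[s]|\le|[\bxi]|$, the product rule gives
\begin{equation}\label{eq:psi}
|[\bps]|\le\big(\{\eta\}+\{|\bxi|/s\}\big)|[\bxi]|\le3\{\eta\}^{1/2}|[\bxi]|.
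\end{equation}
The next lemma shows that a step dissipates energy on each element, and it identifies what this dissipation controls.

\begin{lemma}\label{lem:diss}
Let $a:=a(\nabla\mm)$ and $D:=F(\nabla\mm)-F(\nabla\mm^+)+2a\nabla\mm:\nabla\bxi+|\nabla\bxi|^2$. Then, $D\ge0$, and the following estimates hold on $K$:

{\rm(i)} $|\nabla\bxi|^2\le4|\nabla\mm|^2+2|\nabla\mm^+|^2+2D$;

{\rm(ii)} $(1-a)|\nabla\bxi|^2+\sum_E|c_E|\{\eta\}|[\zz]|^2\le CD$;

{\rm(iii)} $\frac1{4(1+\nu)}\sum_E|c_E|\{\eta\}|[\bxi]|^2\le\nabla\bxi:\nabla\bps+CD$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:F} and its proof, with $A=\nabla\mm$, $B=\nabla\bxi$, and $A^+=\nabla\mm^+$.

\textbf{Step 1.} Let $\beta_E:=s_xs_y-1$. By~\eqref{eq:polar},
\begin{equation}\label{eq:j}
|[\zz]|^2-|[\mm^+]|^2=[s]^2+\beta_E|[\mm^+]|^2\ge\Big(1-\frac1{s_xs_y}\Big)|[\zz]|^2\ge\{\eta\}|[\zz]|^2 .
\end{equation}
Lemma~\ref{lem:edge} applies to $\vp=\mm^+$, with $r$ the smallest nodal value of $|\bxi|$ and $\delta=h_KV$. Then, $\Gamma=\gamma V^2Y^2/16$ and
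\begin{equation}\label{eq:ZY}
Z^2-Y^2=|\nabla s|^2+\Sigma\ge-\Gamma.
\end{equation}
Lemma~\ref{lem:F} with $\epsilon=0$ yields $D\ge\theta V^2/8\ge0$. The definition of $D$ gives $V^2\le D+Y^2+2XV$, which implies (i).

\textbf{Step 2.} Since $1-a\le2\vartheta(\gamma X^2)\le2\theta$, we have $(1-a)V^2\lesssim D$. From $|[\mm^+]|\le|[\zz]|$ and~\eqref{eq:equiv}, we get $\gamma Y^2\lesssim\min\{1,\gamma Z^2\}\le2\theta$, and hence $\Gamma\lesssim D$.

Next, we show that $Z^2-Y^2\le CD$. Since $S\ge0$, we have $F(\nabla\zz)-F(\nabla\mm^+)\le D$, i.e., $Z^2-Y^2\le(1+\gamma Z^2)(1+\gamma Y^2)D$. By~\eqref{eq:equiv}, this suffices if $\gamma Z^2\le\max\{1,4\gamma X^2\}$. Otherwise, $\theta\ge1/2$ and $V\ge Z-X\ge Z/2$, so that $Z^2\le64D$.

Both $|\nabla s|^2$ and $\Sigma+2\Gamma$ are nonnegative. Therefore, \eqref{eq:j}, Lemma~\ref{lem:edge}, and~\eqref{eq:ZY} give
\[
\sum_E|c_E|\{\eta\}|[\zz]|^2\lesssim|\nabla s|^2+\Sigma+2\Gamma=Z^2-Y^2+2\Gamma\lesssim D .
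\]
This proves (ii).

\textbf{Step 3.} From $\{\bxi\}\cdot[\bxi]=\{s\}[s]$ and $\{s\}/(s_xs_y)=\{1-\eta\}$, we obtain
\[
[\bxi]\cdot[\bps]=\{\eta\}|[\bxi]|^2+\{1-\eta\}[s]^2 .
\]
At the nodes, $\sqrt\eta=\sqrt2\sin(\frac12\arctan|\bxi|)$ and $\sqrt{1-\eta}=(1+|\bxi|^2)^{-1/4}$. Both are $1$-Lipschitz functions of $|\bxi|$ with values in $[0,1]$. Hence, Lemma~\ref{lem:edge} applies to both terms with $\delta=\min\{1,h_KV\}$. Since $\nu(1+\nu)\delta^2\lesssim\min\{1,\gamma V^2\}\lesssim\theta$ and $|\nabla s|\lesssim V$, both defects $\Gamma$ are bounded by $CD$. We use the second assertion of Lemma~\ref{lem:edge} for the first term and the first assertion for the second term. This proves (iii).
\end{proof}

The last lemma is the key to the error estimate. It extends~\eqref{eq:ZY} to the difference between an arbitrary step and a smooth one. No bound on $\bxi$ or $\nabla\mm$ is assumed.

\begin{lemma}\label{lem:rel}
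In addition to~\eqref{eq:objects}, let $\uu\in\Mh$, $\bze\in\Kh(\uu)$, $\varsigma:=\Ih|\uu+\bze|$, and $\uu^+:=\Ih((\uu+\bze)/\varsigma)$. Suppose that $|\nabla\uu^+|\le L$ and $|\bze|_K+|\nabla\bze|\le Lk$ on $K$. Put
\begin{gather*}
\ee:=\mm-\uu,\qquad\dd:=\bxi-\bze,\qquad\ee^+:=\mm^+-\uu^+,\\
Q_K:=|\ee|_K+|\nabla\ee|+|\dd|_K+|\nabla\dd|,\qquad P_K:=|\dd|_K+kQ_K .
\end{gather*}
With constants depending only on $\kappa$ and $L$, it then holds that

{\rm(i)} $|\ee^+|_K+|\nabla\ee^+|\lesssim Q_K$ and $|\ee^+-\ee|_K\lesssim|\dd|_K+k|\ee|_K$;

{\rm(ii)} $|\nabla\ee^+|^2\le|\nabla(\ee+\dd)|^2+\frac\gamma{16}|\nabla\dd|^2|\nabla\ee^+|^2+CP_KQ_K$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} The first and second derivatives of $\Phi(\xx):=(1+|\xx|^2)^{1/2}$ have operator norm at most~$1$. At the nodes, $s=\Phi(\bze+\dd)$ and $\varsigma=\Phi(\bze)$. With the nodal values $\mu:=s-\varsigma$ and $\widehat s:=\Phi(\dd)$, we infer that
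\begin{equation}\label{eq:mu}
|\mu|\le|\dd|,\qquad|[\mu]|\le|[\dd]|+|\dd|_K|[\bze]|\lesssim h_KQ_K,\qquad|[\varsigma]|\lesssim kh_K,\qquad|s-\widehat s|+|\varsigma-1|\lesssim k.
\end{equation}
By~\eqref{eq:polar}, $|\ee^+|\le\min\{2,|\ee+\dd|\}$ at the nodes. The nodal identity $\ee+\dd=s\mm^+-\varsigma\uu^+=\varsigma\ee^++\mu\mm^+$ thus proves the second estimate in (i). The product rule gives
\[
[\ee+\dd]=\bs J_E+\{\mu\}[\uu^+]+[\varsigma]\{\ee^+\},\qquad\text{where}\quad\bs J_E:=\{s\}[\ee^+]+[\mu]\{\mm^+\}.
\]
Hence, $|\bs J_E-[\ee+\dd]|\lesssim h_KP_K$. Since $P_K\le2Q_K$, it follows that
\begin{equation}\label{eq:J}
\{s\}|[\ee^+]|\lesssim h_KQ_K\qquad\text{and}\qquad|[\ee+\dd]|^2=|\bs J_E|^2+\OO(h_K^2P_KQ_K).
\end{equation}
As $\{s\}\ge1$, this completes the proof of (i).

\textbf{Step 2.} Since $\mm^+$ and $\uu^+$ have unit length at the nodes, we have $|\{\mm^+\}|^2=1-\frac14|[\mm^+]|^2$ and $\{\mm^+\}\cdot[\ee^+]=-\{\ee^+\}\cdot[\uu^+]$. Therefore,
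\[
|\bs J_E|^2=\big(\{s\}^2-\tfrac14[\mu]^2\big)|[\ee^+]|^2+[\mu]^2+\tfrac14[\mu]^2\big(|[\ee^+]|^2-|[\mm^+]|^2\big)-2\{s\}[\mu]\,\{\ee^+\}\cdot[\uu^+].
\]
The third term is $\OO(h_K^2P_KQ_K)$, because $[\mu]^2\lesssim|\dd|_Kh_KQ_K$ and $\big||[\ee^+]|^2-|[\mm^+]|^2\big|\le6|[\uu^+]|\lesssim h_K$. For the fourth term, we use $\{s\}[s]=\{\bxi\}\cdot[\bxi]$ and $\{\varsigma\}[\varsigma]=\{\bze\}\cdot[\bze]$ to see that
\[
\{s\}[\mu]=\{\bxi\}\cdot[\dd]+\{\dd\}\cdot[\bze]-\{\mu\}[\varsigma]=\OO\big(h_K(|\dd|_K+k)Q_K\big).
\]
Since $|\{\ee^+\}\cdot[\uu^+]|\lesssim h_K\min\{1,Q_K\}$, the fourth term is $\OO(h_K^2P_KQ_K)$ as well. In the first term, \eqref{eq:mu} gives
\[
\{s\}^2-\tfrac14[\mu]^2=\big(s_x-\tfrac12[\varsigma]\big)\big(s_y+\tfrac12[\varsigma]\big)=\widehat s_x\widehat s_y+\OO(k\{s\}),
\]
and $k\{s\}|[\ee^+]|^2\lesssim kh_K^2Q_K^2$ by~\eqref{eq:J}. Altogether,
\[
|[\ee+\dd]|^2=|[\ee^+]|^2+(\widehat s_x\widehat s_y-1)|[\ee^+]|^2+[\mu]^2+\OO(h_K^2P_KQ_K).
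\]
We multiply by $c_E$ and sum over $E$. By~\eqref{eq:edge}, $\sum_Ec_E[\mu]^2\ge0$. Lemma~\ref{lem:edge} with $\beta_E=\widehat s_x\widehat s_y-1$ and $\delta=h_K|\nabla\dd|$ now proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:llg} (Numerical integration of LLG)}\label{sec:proofllg}

At step $i$, we use the functions~\eqref{eq:objects} and the quantity $D$ of Lemma~\ref{lem:diss} for $\mm_h^i$ and $\bxi:=k\vv_h^i$. Set
\[
\mathcal D^i:=\int_\omega D+\rho\|\nabla\bxi\|^2\ge0,\qquad
\mathcal A^i(\bph):=\ip{a_h^i\nabla\mm_h^i+\tfrac{1+\rho}2\nabla\bxi}{\nabla\bph}.
\]
Then, \eqref{eq:scheme} reads
\begin{equation}\label{eq:scheme2}
\ip{W(\lambda_h^i)\vv_h^i+\mm_h^i\times\vv_h^i}\bph+\lex\mathcal A^i(\bph)=\ip{\gb_h^i}\bph\quad\text{for all }\bph\in\Kh(\mm_h^i).
\end{equation}

\subsection{Well-posedness and stability}

\begin{proof}[Proof of Theorem~\ref{thm:llg}{\rm(i)}]
We use the fixed-point argument of~\cite{DPPRS}. The left-hand side of~\eqref{eq:scheme} is uniformly coercive for the norm $\|\vv\|_*^2:=\|\vv\|^2+k\|\nabla\vv\|^2$. For a prescribed field $\gb_h^i$, there is thus a unique solution, which is uniformly Lipschitz continuous in $\|\cdot\|_*$ as a function of $\gb_h^i\in\LL^2(\omega)$. By (A1), the map $\vv_h^i\mapsto\gb_h^i$ has Lipschitz constant $\OO(\sqrt k)$ for the same norms. For small $k$, the composition is a contraction. Testing~\eqref{eq:scheme2} with $\bxi$ gives
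\begin{equation}\label{eq:identity}
\frac{\lex}2\Big(\int_\omega F(\nabla\mm_h^{i+1})-\int_\omega F(\nabla\mm_h^i)+\mathcal D^i\Big)+k\ip{W(\lambda_h^i)\vv_h^i}{\vv_h^i}=k\ip{\gb_h^i}{\vv_h^i},
\end{equation}
which implies~\eqref{eq:law}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Suppose {\rm(A1)}, {\rm(A2)}, and {\rm(A4)}. For small $k$, it holds that
\begin{equation}\label{eq:bounds}
\max_i\|\nabla\mm_h^i\|^2+\max_ik^2\|\nabla\vv_h^i\|^2+\sum_i\big(k\|\vv_h^i\|^2+\mathcal D^i\big)\le C.
\end{equation}
Moreover, there is $\mm$ satisfying Definition~\ref{def:llg}{\rm(i)--(ii)} such that, along a subsequence, $\mm_{hk}\rightharpoonup\mm$ in $\HH^1(\omega_T)$ and
\[
\mm_{hk}^=,\ \mm_{hk}^-,\ \overline\mm_{hk}\to\mm,\qquad\vv_{hk}^-\rightharpoonup\partial_t\mm\qquad\text{in }\LL^2(\omega_T).
\]
\end{lemma}

\begin{proof}
Let $\chi_j:=\max_{i\le j}\|\nabla\mm_h^i\|^2+\sum_{i<j}(k\|\vv_h^i\|^2+\mathcal D^i)$. Lemma~\ref{lem:diss}(i) gives $k^2\|\vv_h^i\|_1^2\lesssim\chi_{i+1}$. With (A2) and $|\mm_h^i|\le1$, we get
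\begin{equation}\label{eq:gv}
\ip{\gb_h^i}{\vv_h^i}\le C\|\vv_h^i\|(1+\chi_{i+1})^{1/2}.
\end{equation}
We sum~\eqref{eq:identity} and use~\eqref{eq:equiv}, $W\ge\alpha/2$, and Young's inequality. This yields $\chi_j\lesssim1+k\sum_{i\le j}\chi_i$, and the discrete Gronwall lemma proves~\eqref{eq:bounds}.

The rest is as in~\cite{Alo08}. At the nodes, $|\mm_h^{i+1}-\mm_h^i|\le|\bxi|$ and $|\mm_h^{i+1}-\mm_h^i-\bxi|=s-1\le|\bxi|^2/2$. Hence, $\mm_{hk}$ is bounded in $\HH^1(\omega_T)\cap L^\infty(0,T;\HH^1(\omega))$, and $\|\partial_t\mm_{hk}-\vv_{hk}^-\|_{L^1(\omega_T)}\lesssim k$. The other reconstructions differ from $\mm_{hk}$ by $\OO(k)$ in $\LL^2(\omega_T)$. Weak compactness and Rellich's theorem give the convergences. Finally, $|\mm|=1$ follows from $0\le1-|\mm_h^i|\le h|\nabla\mm_h^i|$, and $\mm(0)=\mm^0$ follows from (A4) and the weak continuity of the trace.
\end{proof}

\subsection{Convergence to weak solutions}
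In~\cite{AKST14,DPPRS}, the stabilization ensures that $k\nabla\vv_{hk}^-\to\bs0$ in $\LL^2(\omega_T)$. The following lemma is our substitute. It controls the gradients with the weight $\eta$, which is comparable to $\min\{1,|\bxi|^2\}$.

\begin{lemma}\label{lem:hidden}
Let $\mathcal G^i:=\sum_K|K|\sum_E|c_E|\{\eta\}\big(|[\mm_h^i]|^2+|[\bxi]|^2\big)$. Then,
\[
\mathcal G^i\lesssim\mathcal D^i+k\|\vv_h^i\|^2+k\|\gb_h^i\|^2 .
\]
\end{lemma}

\begin{proof}
Let $G:=\sum_K|K|\sum_E|c_E|\{\eta\}|[\bxi]|^2$. Since $\mm_h^i=\zz-\bxi$, Lemma~\ref{lem:diss}(ii) gives $\mathcal G^i\lesssim G+\mathcal D^i$. Moreover,
\[
\tfrac12\ip{\nabla\bxi}{\nabla\bps}=\ip{a_h^i\nabla\zz}{\nabla\bps}+\ip{(1-a_h^i+\tfrac\rho2)\nabla\bxi}{\nabla\bps}-\mathcal A^i(\bps).
\]
By~\eqref{eq:edge}, \eqref{eq:psi}, and Lemma~\ref{lem:diss}(ii), the first term on the right is at most $C(\mathcal D^iG)^{1/2}$. The second term is at most $C\mathcal D^i$, because $|\nabla\bps|\lesssim|\nabla\bxi|$. Since $\bps$ is admissible in~\eqref{eq:scheme2} and $\|\bps\|\lesssim k\|\vv_h^i\|$, we have $|\mathcal A^i(\bps)|\lesssim k\|\vv_h^i\|^2+k\|\gb_h^i\|^2$. Lemma~\ref{lem:diss}(iii) therefore yields
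\[
G\lesssim(\mathcal D^iG)^{1/2}+\mathcal D^i+k\|\vv_h^i\|^2+k\|\gb_h^i\|^2,
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llg}{\rm(ii)}]
Take the subsequence of Lemma~\ref{lem:bounds}. By (A3), $\gb_{hk}^-\rightharpoonup\gb$ in $\LL^2(\omega_T)$. In particular, $\gb_{hk}^-$ is bounded, and Lemma~\ref{lem:hidden} gives
\begin{equation}\label{eq:small}
k\sum_i(\mathcal D^i+\mathcal G^i)^{1/2}\lesssim\Big(k\sum_i(\mathcal D^i+\mathcal G^i)\Big)^{1/2}\lesssim\sqrt k .
\end{equation}

\textbf{Step 1 (Test function).} Let $\vp\in C^\infty(\overline{\omega_T})^3$ and $t\in[t_i,t_{i+1})$. Constants may depend on $\vp$. In place of the usual test function $\Ih(\mm_h^i\times\vp(t))$, we use
\[
\bph:=\Ih\big(\qq\times\vp(t)-b\,\mm_h^i\big)\in\Kh(\mm_h^i),
\]
where
\[
\bch:=\bxi-\bps=\Ih(\bxi/s),\qquad\qq:=\mm_h^i+\tfrac12\bch,\qquad b:=\tfrac12\Ih\big(\mm_h^i\cdot(\bch\times\vp(t))\big).
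\]
At the nodes, $|b|+|\bch|\lesssim\min\{|\bxi|,\sqrt\eta\}\le1$. The product rule and~\eqref{eq:psi} give
\begin{equation}\label{eq:jumps}
|[\qq]|+|[b]|+|[\bph]|\lesssim|[\mm_h^i]|+|[\bxi]|+h_K .
\end{equation}
By~\eqref{eq:bounds}, $\|\nabla\qq\|+\|\nabla b\|+\|\nabla\bph\|\lesssim1$. As functions of space and time, $\qq\to\mm$ and $\bph\to\mm\times\vp$ in $\LL^2(\omega_T)$, since $\|k\vv_{hk}^-\|_{\omega_T}\lesssim k$. Consequently, $\nabla\qq\rightharpoonup\nabla\mm$ in $\LL^2(\omega_T)$.

\textbf{Step 2 (Exchange term).} It holds that
\[
\mathcal A^i(\bph)=\ip{a_h^i\nabla\qq}{\nabla\bph}+\tfrac12\ip{a_h^i\nabla\bps+(1-a_h^i+\rho)\nabla\bxi}{\nabla\bph}.
\]
By~\eqref{eq:psi} and Lemma~\ref{lem:diss}(ii), the last term is $\OO((\mathcal D^i+\mathcal G^i)^{1/2})$. The nodal constraints give $\{\mm_h^i\}\cdot[\qq]=\frac12\{\mm_h^i\}\cdot[\bch]=-\frac12\{\bch\}\cdot[\mm_h^i]$. Hence,
\[
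[\qq]\cdot[\bph]=[\qq]\cdot(\{\qq\}\times[\vp])-\{b\}\,[\qq]\cdot[\mm_h^i]+\tfrac12[b]\,\{\bch\}\cdot[\mm_h^i].
\]
The last two terms are bounded by $C\{\eta\}^{1/2}|[\mm_h^i]|\,(|[\qq]|+|[b]|)$. After multiplication by $|K|a_h^ic_E$ and summation, they contribute $\OO((\mathcal G^i)^{1/2})$. In the first term, replacing $\{\qq\}$ by the value of $\qq$ at any point of $K$ causes an error $\OO(h_K^3|\nabla\qq|^2)$. With~\eqref{eq:edge}, we conclude that
\[
\big|\mathcal A^i(\bph)-\ip{\nabla\qq}{a_h^i\,\qq\times\nabla\Ih\vp(t)}\big|\lesssim h+(\mathcal D^i+\mathcal G^i)^{1/2}.
\]

\textbf{Step 3 (Limit).} We have $0<a_h^i\le1$ and
\begin{equation}\label{eq:ato1}
\|1-a_h^i\|_{L^1(\omega)}\lesssim h^2\|\nabla\mm_h^i\|^2\lesssim h^2 .
\end{equation}
Thus, $a_{hk}^-\,\qq\times\nabla\Ih\vp\to\mm\times\nabla\vp$ in $\LL^2(\omega_T)$. We integrate~\eqref{eq:scheme2} in time and use~\eqref{eq:W}, \eqref{eq:small}, and Steps~1--2. In the limit,
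\[
\ip{\alpha\partial_t\mm+\mm\times\partial_t\mm}{\mm\times\vp}_{\omega_T}+\lex\ip{\nabla\mm}{\mm\times\nabla\vp}_{\omega_T}=\ip\gb{\mm\times\vp}_{\omega_T}.
\]
Since $|\mm|=1$, this is~\eqref{eq:weak}. It extends to $\vp\in\HH^1(\omega_T)$ by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llg}{\rm(iii)}]
Fix $\tau\in(0,T]$, and choose $j$ with $\tau\in(t_{j-1},t_j]$. We have $\mm_{hk}(\tau)\rightharpoonup\mm(\tau)$ in $\LL^2(\omega)$ and $\|\mm_h^j-\mm_{hk}(\tau)\|\lesssim\sqrt k$. By~\eqref{eq:bounds}, $\mm_h^j\rightharpoonup\mm(\tau)$ in $\HH^1(\omega)$. By~\eqref{eq:ato1}, also $(a_h^j)^{1/4}\nabla\mm_h^j\rightharpoonup\nabla\mm(\tau)$ in $\LL^2(\omega)$, and the squared norm of this function is $\int_\omega F(\nabla\mm_h^j)$.

We sum~\eqref{eq:law} over $i<j$ and use $F(\nabla\mm_h^0)\le|\nabla\mm_h^0|^2$. Since $\gb_{hk}^-$ and $\mm_h^0$ converge strongly, weak lower semicontinuity gives
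\begin{equation}\label{eq:exch}
\frac{\lex}2\|\nabla\mm(\tau)\|^2+\alpha\int_0^\tau\|\partial_t\mm\|^2\dtt\le\frac{\lex}2\|\nabla\mm^0\|^2+\int_0^\tau\ip\gb{\partial_t\mm}\dtt .
\end{equation}
As $\mm\in H^1(0,T;\LL^2(\omega))$, we have
$\ip{\bpi(\mm)+\ff}{\partial_t\mm}=\frac{\mathrm d}{\mathrm dt}\big(\frac12\ip{\bpi(\mm)}\mm+\ip\ff\mm\big)-\ip{\partial_t\ff}\mm$.
This turns~\eqref{eq:exch} into~\eqref{eq:energyineq}.
\end{proof}

\subsection{A priori error estimate}
The next proposition treats the lower-order fields as given data, so that it also applies to ELLG.

\begin{proposition}\label{prop:error}
Let $\mm$ and $\gb$ satisfy {\rm(B1)}. Let $\mm_h^i$ and $\vv_h^i$ satisfy steps {\rm(a)--(c)} of Algorithm~\ref{alg:llg} with arbitrary fields $\widehat\gb_h^i,\gb_h^i\in\LL^2(\omega)$. Define $\ee^i:=\mm_h^i-\Ih\mm(t_i)$, $\varepsilon:=h+k^2+k\rho$, and
\[
\varepsilon_i:=\varepsilon+\|\widehat\gb_h^i-\gb(t_i)\|+\|\gb_h^i-\gb(t_{i+1/2})\|,\qquad
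\mathrm{Err}_j:=\|\ee^j\|_1^2+k\sum_{i<j}\|\dt\ee^{i+1}\|^2 .
\]
For all $k$ below a threshold which is independent of $h$, it holds that
\begin{align}
k^2\|\vv_h^i-\partial_t\mm(t_i)\|_1^2&\lesssim\|\ee^i\|_1^2+\varepsilon^2+k\varepsilon_i^2,\label{eq:pa}\\
\mathrm{Err}_j&\lesssim\|\ee^0\|_1^2+h^2+k\sum_{i<j}\big(\|\ee^i\|_1^2+\varepsilon_i^2\big).\label{eq:pb}
\end{align}
\end{proposition}

\begin{proof}
Fix $i$, and write $\mm_i:=\mm(t_i)$.

\textbf{Step 1 (Consistency in time).} For small $k$, we have $\mm_{i+1}\cdot\mm_i\ge1/2$. Define
\[
\ww:=\frac1k\Big(\frac{\mm_{i+1}}{\mm_{i+1}\cdot\mm_i}-\mm_i\Big),\qquad\widetilde\mm:=\mm_i+\frac k2(1+\rho)\ww .
\]
Then, $\ww\cdot\mm_i=0$, the normalization of $\mm_i+k\ww$ is exactly $\mm_{i+1}$, and $\partial_{\bs n}\widetilde\mm=\bs0$. Since $\mm_{i+1}\cdot\mm_i=1-\frac12|\mm_{i+1}-\mm_i|^2$, Taylor expansion in the algebra $W^{2,\infty}(\omega)$ gives
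\[
\partial_t\mm(t_{i+1/2})=\ww-\frac k2|\partial_t\mm(t_i)|^2\mm_i+\OO(k^2),\qquad\mm(t_{i+1/2})=\mm_i+\frac k2\ww+\OO(k^2).
\]
In particular, $\ww$ is bounded in $\WW^{2,\infty}(\omega)$, and $(\mm\times\partial_t\mm)(t_{i+1/2})=\mm_i\times\ww+\OO(k^2)$. Equation~\eqref{eq:llg} implies
\[
\alpha\partial_t\mm+\mm\times\partial_t\mm+\lambda\mm=\lex\Delta\mm+\gb,\qquad\lambda:=-\lex|\nabla\mm|^2+\gb\cdot\mm,
\]
where $\lambda\in L^\infty(\omega_T)\cap C^1([0,T];L^2(\omega))$. We evaluate this at $t_{i+1/2}$ and note that $(\lambda\mm)(t_{i+1/2})=\lambda(t_{i+1/2})\mm_i+\frac k2\lambda(t_i)\ww+\OO(k^2)$ in $\LL^2(\omega)$. For small $k$, we have $M(k)\ge\|\lambda\|_{L^\infty}$. With~\eqref{eq:W} and integration by parts, we obtain
\begin{equation}\label{eq:consistent}
\ip{W(\lambda(t_i))\ww+\mm_i\times\ww}\bph+\lex\ip{\nabla\widetilde\mm}{\nabla\bph}=\ip{\gb(t_{i+1/2})+\widetilde\lambda\,\mm_i+\rr}\bph
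\end{equation}
for all $\bph\in\HH^1(\omega)$. Here, $\widetilde\lambda:=\frac{\alpha k}2|\partial_t\mm(t_i)|^2-\lambda(t_{i+1/2})$ is bounded, and $\|\rr\|\lesssim k^2+k\rho$.

\textbf{Step 2 (Test function).} Lemma~\ref{lem:rel} applies to $\mm_h^i$ and $\bxi=k\vv_h^i$, with $\uu:=\Ih\mm_i$ and $\bze:=k\Ih\ww$. In its notation, $\uu^+=\Ih\mm_{i+1}$, $\ee=\ee^i$, $\ee^+=\ee^{i+1}$, and $\dd=k(\vv_h^i-\Ih\ww)$. Put
\[
Q:=\|\ee\|_1+\|\dd\|_1,\qquad P:=\|\dd\|+kQ,\qquad\bph:=\dd+\Ih\big((\bze\cdot\ee)\mm_h^i\big).
\]
At the nodes, $\mm_h^i\cdot\dd=-\bze\cdot\ee$, so that $\bph\in\Kh(\mm_h^i)$. Moreover,
\[
[(\bze\cdot\ee)\mm_h^i]=[\bze\cdot\ee]\{\mm_h^i\}+\{\bze\cdot\ee\}([\ee]+[\uu])\quad\text{and}\quad|\{\bze\cdot\ee\}|\lesssim k\min\{1,|\ee|_K\}.
\]
Therefore,
\begin{equation}\label{eq:phi}
\|\bph-\dd\|_1\lesssim k\|\ee\|_1,\qquad\|\bph\|\lesssim P,\qquad\|\bph\|_1\lesssim Q .
\end{equation}
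We subtract~\eqref{eq:consistent} from~\eqref{eq:scheme2} for this $\bph$. A term is called \emph{admissible} if its modulus is at most $CP(Q+\varepsilon_i)$.

\textbf{Step 3 (Terms without derivatives).} The term $\ip{\gb_h^i-\gb(t_{i+1/2})-\rr}\bph$ is admissible. At the nodes, $\mm_i\cdot\bph=-\ee\cdot\bph$. Hence, $|\mm_i\cdot\bph|\lesssim(h_K+|\ee|_K)|\bph|_K$ on $K$, and $\ip{\widetilde\lambda\mm_i}\bph$ is admissible. With $\yy:=\mm_h^i-\mm_i$, we have $\|\yy\|_1\lesssim Q+h$ and
\[
|\lambda_h^i-\lambda(t_i)|\lesssim|\nabla\yy|^2+|\nabla\yy|+|\yy|+|\widehat\gb_h^i-\gb(t_i)|.
\]
Since $W$ is bounded and Lipschitz continuous, and since $\min\{1,|\nabla\yy|^2\}\le|\nabla\yy|$, it follows that $\|W(\lambda_h^i)-W(\lambda(t_i))\|\lesssim Q+\varepsilon_i$. We insert $\vv_h^i=\dd/k+\Ih\ww$ and use~\eqref{eq:phi}. Up to admissible terms, the first terms of~\eqref{eq:scheme2} and~\eqref{eq:consistent} then differ by
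\[
\frac1k\ip{W(\lambda_h^i)\dd+\mm_h^i\times\dd}\dd\ge\frac\alpha{2k}\|\dd\|^2 .
\]

\textbf{Step 4 (Exchange terms).} Let $H(A):=(1-a(A))A$. Since $\Ih\widetilde\mm=\uu+\frac{1+\rho}2\bze$, we have
\begin{multline*}
\mathcal A^i(\bph)-\ip{\nabla\widetilde\mm}{\nabla\bph}
=\ip{a(\nabla\ee)\nabla\ee+\tfrac{1+\rho}2\nabla\dd}{\nabla\bph}\\
+\ip{H(\nabla\ee)-H(\nabla\ee+\nabla\uu)}{\nabla\bph}+\ip{\nabla(\Ih\widetilde\mm-\widetilde\mm)}{\nabla\bph}=:T_1+T_2+T_3 .
\end{multline*}
By~\eqref{eq:phi}, replacing $\bph$ by $\dd$ in $T_1$ causes an admissible error. Since $|H'(A)|\le6\gamma|A|^2$ and $h_K|\nabla\ee|\lesssim1$, we have
\[
|H(\nabla\ee)-H(\nabla\ee+\nabla\uu)|\lesssim h_K^2(1+|\nabla\ee|^2)\lesssim h_K(h_K+|\nabla\ee|).
\]
The inverse estimate $h_K|\nabla\bph|\lesssim|\bph|_K$ shows that $T_2$ is admissible.

Let $\bio^i:=\Ih\mm_i-\mm_i$. Interpolation estimates give $|\nabla\bio^i|\lesssim h_K$ on $K$ and
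\[
\|\nabla(\Ih\widetilde\mm-\widetilde\mm-\bio^i)\|+\|\nabla(\bio^{i+1}-\bio^i)\|\lesssim hk .
\]
Thus, $T_3=\ip{\nabla\bio^i}{\nabla\dd}+\OO(hkQ)$. To sum this term by parts in time, we introduce the tangential error $\pp^i:=\Ih(\ee^i-(\mm_i\cdot\ee^i)\mm_i)$. At the nodes, the part of $\ee+\dd=s\mm_h^{i+1}-\varsigma\uu^+$ orthogonal to $\uu^+$ is $s\pp^{i+1}$, and $\uu\cdot\dd=-\ee\cdot(\dd+\bze)$. Therefore, $\dd=\pp^{i+1}-\pp^i+\rr_1+\rr_2$ with
\begin{align*}
\rr_1&:=\Ih\big((s-\varsigma)\pp^{i+1}-(\ee\cdot\dd)\uu\big),\\
\rr_2&:=\Ih\big((\varsigma-1)\pp^{i+1}+(\uu^+\otimes\uu^+-\uu\otimes\uu)(\ee+\dd)-(\ee\cdot\bze)\uu\big).
\end{align*}
The edgewise product rule gives $\|\Ih(B\vp_h)\|_1\lesssim\|B\|_{W^{1,\infty}}\|\vp_h\|_1$ for $\vp_h\in\Vh$ and matrix fields $B$. With Lemma~\ref{lem:rel}(i), we get $\|\pp^{i+1}\|_1\lesssim\|\ee^+\|_1\lesssim Q$. The functions $\varsigma-1$, $\uu^+-\uu$, and $\bze$ are $\OO(k)$ in $W^{1,\infty}$, so that $\|\rr_2\|_1\lesssim kQ$. By~\eqref{eq:mu}, $\|\rr_1\|_{L^1(\omega)}\lesssim\|\dd\|Q$. An elementwise inverse estimate yields
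\[
|\ip{\nabla\bio^i}{\nabla(\rr_1+\rr_2)}|\lesssim\|\rr_1\|_{L^1(\omega)}+h\|\rr_2\|_1\lesssim\|\dd\|Q+hkQ .
\]
Up to admissible terms, we thus have $T_3=R^{i+1}-R^i$, where
\[
R^i:=\ip{\nabla\bio^i}{\nabla\pp^i}\qquad\text{satisfies}\qquad|R^i|\lesssim h\|\ee^i\|_1 .
\]

\textbf{Step 5 (Conclusion).} Steps 3--4 and $\rho\ge0$ prove that
\begin{equation}\label{eq:step}
\frac\alpha{2k}\|\dd\|^2+\frac{\lex}2\int_\omega\big(2a(\nabla\ee)\nabla\ee:\nabla\dd+|\nabla\dd|^2\big)+\lex(R^{i+1}-R^i)\le CP(Q+\varepsilon_i).
\end{equation}
For any fixed $C$, the right-hand side is at most $\frac\alpha{4k}\|\dd\|^2+C'k(Q^2+\varepsilon_i^2)$. We use~\eqref{eq:step} twice.

First, $a\le1$ and $|R^{i+1}|+|R^i|\lesssim hQ$ give $\|\dd\|_1^2\lesssim\|\ee\|_1^2+hQ+k(Q^2+\varepsilon_i^2)$. For small $k$, this implies
\begin{equation}\label{eq:Q}
Q^2\lesssim\|\ee^i\|_1^2+h^2+k\varepsilon_i^2 .
\end{equation}
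Since $k\|\Ih\ww-\partial_t\mm(t_i)\|_1\lesssim k(h+k)\le\varepsilon$, we obtain~\eqref{eq:pa}.

Second, Lemma~\ref{lem:rel}(ii) allows us to apply Lemma~\ref{lem:F} on each element, with $A=\nabla\ee$, $B=\nabla\dd$, $A^+=\nabla\ee^+$, and $\epsilon=CP_KQ_K$. Since $\sum_K|K|P_KQ_K\lesssim PQ$, estimates~\eqref{eq:step}--\eqref{eq:Q} yield
\[
\frac\alpha{4k}\|\dd\|^2+\frac{\lex}2\int_\omega\big(F(\nabla\ee^{i+1})-F(\nabla\ee^i)\big)+\lex(R^{i+1}-R^i)\le Ck\big(\|\ee^i\|_1^2+\varepsilon_i^2\big).
\]
By Lemma~\ref{lem:rel}(i), $k\|\dt\ee^{i+1}\|^2\lesssim\|\dd\|^2/k+k\|\ee^i\|^2$. We sum over $i<j$ and use~\eqref{eq:equiv} as well as $\|\ee^j\|^2\lesssim\|\ee^0\|^2+k\sum_{i<j}\|\dt\ee^{i+1}\|^2$. This gives
\[
\mathrm{Err}_j\lesssim\|\ee^0\|_1^2+h\|\ee^0\|_1+h\|\ee^j\|_1+k\sum_{i<j}\big(\|\ee^i\|_1^2+\varepsilon_i^2\big),
\]
and Young's inequality proves~\eqref{eq:pb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llg}{\rm(iv)}]
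Put $\ee^{-1}:=\ee^0$. By (B2) and~\eqref{eq:pa},
\begin{equation}\label{eq:epsi}
\varepsilon_i^2\lesssim\varepsilon^2+\|\ee^i\|_1^2+\|\ee^{i-1}\|_1^2+k\varepsilon_i^2 .
\end{equation}
For small $k$, the last term is absorbed. Then, \eqref{eq:pb} and the discrete Gronwall lemma give $\max_j\mathrm{Err}_j\lesssim\|\ee^0\|_1^2+\varepsilon^2$. Since $\|\mm_j-\Ih\mm_j\|_1\lesssim h$ and $\|\partial_t\mm(t_{i+1/2})-\Ih(\mm_{i+1}-\mm_i)/k\|\lesssim h+k^2$, this proves~\eqref{eq:error}.
\end{proof}

It remains to check the assumptions of part (iv) for the examples of~\cite{DPPRS}. These are the Slonczewski field $\bPi(\mm)=G(\mm\cdot\pp)\,\mm\times\pp$ with a unit vector $\pp$, and the Zhang--Li field $\bPi(\mm)=\mm\times(\bs j\cdot\nabla)\mm+\beta(\bs j\cdot\nabla)\mm$ with $\bs j\in\LL^\infty(\omega)$ and $\beta\in\R$.

\begin{lemma}\label{lem:AB}
Suppose {\rm(B1)}. Let $\bpi_h$ be linear on $\Vh$, with $\|\bpi_h(\vp_h)\|\lesssim\|\vp_h\|_1$ and $\|\bpi_h(\Ih\mm(t))-\bpi(\mm(t))\|\lesssim h$ for all $t$. Let $\bPi$ be zero, the Slonczewski field with $G\in C^2([-1,1])$, or the Zhang--Li field. In the last case, suppose $\|\nabla\mm_h^0\|_{L^\infty(\omega)}\lesssim1$. Then, the choice~\eqref{eq:AB} satisfies {\rm(A1)} and {\rm(B2)}.
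\end{lemma}

\begin{proof}
We have $|\bs D(\mm_h^i,\yy)|\lesssim|\yy|+|\nabla\yy|+|\yy||\nabla\mm_h^i|$, where the last term occurs only for the Zhang--Li field. Since only $\La_h^0$ depends on its first argument, (A1) follows.

Let $\epsilon$ be the sum on the right-hand side of (B2). Put $\yy^0:=k\partial_t\mm(0)$ and $\yy^i:=\mm_i-\mm_{i-1}$ for $i\ge1$. Then, $\|\yy_h^i-\yy^i\|_1\le\epsilon$, and $\mm_i+\frac12\yy^i=\mm(t_{i+1/2})+\OO(k^2)$ in $\WW^{2,\infty}(\omega)$. Hence, $\|\mm_h^i+\frac12\yy_h^i-\Ih\mm(t_{i+1/2})\|_1\lesssim\epsilon$, which settles the terms with $\bpi_h$.

Taylor's formula gives $\bPi(\mm_i)+\frac12\bs D(\mm_i,\yy^i)=\bPi(\mm(t_{i+1/2}))+\OO(k^2)$. As $|\mm_h^i|\le1$ and $\mm_i,\yy^i$ are bounded in $\WW^{1,\infty}(\omega)$, we also have
\[
\|\bPi(\mm_h^i)-\bPi(\mm_i)\|+\|\bs D(\mm_h^i,\yy^i)-\bs D(\mm_i,\yy^i)\|\lesssim\|\mm_h^i-\mm_i\|_1\le\epsilon .
\]
Finally, $\|\bs D(\mm_h^i,\yy_h^i-\yy^i)\|\lesssim\epsilon$ by the first estimate of the proof. For its last term, we use the bound on $\nabla\mm_h^0$ if $i=0$. If $i\ge1$, we use $|\yy_h^i-\yy^i|\le4$ and $|\nabla\mm_h^i|\le|\nabla(\mm_h^i-\mm_i)|+C$.
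\end{proof}

\section{Proof of Theorem~\ref{thm:ellg} (Numerical integration of ELLG)}\label{sec:proofellg}

Let $\Jh:\Hc\to\Xh$ be the orthogonal projection for $\ip\cdot\cdot_\Omega+\mathfrak c(\cdot,\cdot)$. By the interpolation estimates of~\cite{Ned86}, $\|\bze-\Jh\bze\|_{\Hc}\lesssim h\,(\sum_K\|\bze\|_{H^2(K)}^2)^{1/2}$. By density, $\Jh\bze\to\bze$ for every $\bze\in\Hc$.

We also need the stability of the midpoint rule. Suppose that $\xx^i\in\Xh$ satisfy
\[
\mu_0\ip{\dt\xx^{i+1}}{\bze_h}_\Omega+\mathfrak c(\xx^{i+1/2},\bze_h)=\ip{\rr^i}{\bze_h}_\Omega\quad\text{for all }\bze_h\in\Xh.
\]
Testing with $k\,\dt\xx^{i+1}$ and summing gives
\begin{equation}\label{eq:midpoint}
\|\xx^j\|_{\Hc}^2+k\sum_{i<j}\|\dt\xx^{i+1}\|_\Omega^2\lesssim\|\xx^0\|_{\Hc}^2+k\sum_{i<j}\|\rr^i\|_\Omega^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ellg}{\rm(i)}]
Steps (c)--(d) determine $\mm_h^{i+1}$ and $\hh_h^{i+1}$ from $\vv_h^i$. For two velocities $\vv$ and $\widetilde\vv$, we test the difference of the equations~\eqref{eq:eddyh} with the difference of the fields. With~\eqref{eq:polar}, we get
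\[
\|\hh_h^{i+1}-\widetilde\hh{}_h^{i+1}\|_\Omega\le\|\mm_h^{i+1}-\widetilde\mm{}_h^{i+1}\|\lesssim k\|\vv-\widetilde\vv\|.
\]
Hence, the contraction argument for Theorem~\ref{thm:llg}(i) applies, and~\eqref{eq:identity} remains valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellg}{\rm(ii)}]
Apply~\eqref{eq:midpoint} to $\xx^i=\hh_h^i$ and $\rr^i=-\mu_0\dt\mm_h^{i+1}$. Its right-hand side is then bounded by $C(1+\chi_j)$, with $\chi_j$ from the proof of Lemma~\ref{lem:bounds}. Therefore, \eqref{eq:gv} still holds, and so does Lemma~\ref{lem:bounds}. In turn, $\hh_{hk}$ is bounded in $H^1(0,T;\LL^2(\Omega))\cap L^\infty(0,T;\Hc)$, and a subsequence has a weak-$*$ limit $\hh$.

Let $\hh_{hk}^\Theta$ be the piecewise constant function with values $\hh_h^{i,\Theta}$. Both $\hh_{hk}^\Theta$ and $\overline\hh_{hk}$ differ from $\hh_{hk}$ by $\OO(k)$ in $\LL^2(\Omega_T)$, and so they have the same limit. Hence, $\gb_{hk}^-\rightharpoonup\gb$ in $\LL^2(\omega_T)$. This is the only property of $\gb_{hk}^-$ used in the proof of Theorem~\ref{thm:llg}(ii), so~\eqref{eq:weak} follows. For $\bze\in L^2(0,T;\Hc)$, we test~\eqref{eq:eddyh} with $\Jh\bze(t)$, integrate in time, and pass to the limit. Together with the weak continuity of the trace, this gives~\eqref{eq:eddy}.
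\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellg}{\rm(iii)}]
We use the classical device of integrating the equation in time. Let $\bs Y_{\!hk}(t):=\int_0^t\overline\hh_{hk}$ and $\bs Y(t):=\int_0^t\hh$. Summation of~\eqref{eq:eddyh} gives
\[
\mu_0\ip{\hh_h^j+\mm_h^j-\hh_h^0-\mm_h^0}{\bze_h}_\Omega+\mathfrak c(\bs Y_{\!hk}(t_j),\bze_h)=0 .
\]
We average the equations for $j$ and $j+1$, test with $k\hh_h^{j+1/2}=\bs Y_{\!hk}(t_{j+1})-\bs Y_{\!hk}(t_j)$, and sum over $j$. Likewise, we integrate~\eqref{eq:eddy} over $(0,t)$, test with $\hh(t)$, and integrate again. The results are
\begin{align*}
\|\overline\hh_{hk}\|_{\Omega_T}^2+\frac1{2\mu_0}\mathfrak c\big(\bs Y_{\!hk}(T),\bs Y_{\!hk}(T)\big)&=\ip{\hh_h^0+\mm_h^0-\overline\mm_{hk}}{\overline\hh_{hk}}_{\Omega_T},\\
\|\hh\|_{\Omega_T}^2+\frac1{2\mu_0}\mathfrak c\big(\bs Y(T),\bs Y(T)\big)&=\ip{\hh^0+\mm^0-\mm}\hh_{\Omega_T}.
\end{align*}
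The first right-hand side converges to the second, since its first factor converges strongly. Moreover, $\bs Y_{\!hk}(T)\rightharpoonup\bs Y(T)$ in $\Hc$. By lower semicontinuity, $\limsup\|\overline\hh_{hk}\|_{\Omega_T}\le\|\hh\|_{\Omega_T}$. Thus, $\overline\hh_{hk}$, $\hh_{hk}$, and $\hh_{hk}^\Theta$ converge strongly in $\LL^2(\Omega_T)$.

Consequently, $\gb_{hk}^-\to\gb$ strongly, and~\eqref{eq:exch} follows as before. Testing~\eqref{eq:eddy} with $\hh$ gives
\[
\int_0^\tau\ip\hh{\partial_t\mm}\dtt=\frac12\|\hh^0\|_\Omega^2-\frac12\|\hh(\tau)\|_\Omega^2-\frac1{\mu_0}\int_0^\tau\mathfrak c(\hh,\hh)\dtt .
\]
We insert this into~\eqref{eq:exch} and treat $\bpi(\mm)+\ff$ as for LLG. This proves Definition~\ref{def:ellg}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ellg}{\rm(iv)}]
Let $\hh_i:=\hh(t_i)$, $\xx^i:=\hh_h^i-\Jh\hh_i$, and $\xx^{-1}:=\xx^0$. We subtract the mean of~\eqref{eq:eddy} at $t_i$ and $t_{i+1}$ from~\eqref{eq:eddyh}. By the definition of $\Jh$, the sequence $\xx^i$ satisfies the midpoint rule with $\rr^i=-\mu_0\dt\ee^{i+1}+\widetilde\rr^i$, where
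\[
\widetilde\rr^i:=\frac12\sum_{l=i}^{i+1}\big(\mu_0\,\partial_t(\hh+\mm)(t_l)+\Jh\hh_l-\hh_l\big)-\frac{\mu_0}k\big(\Jh(\hh_{i+1}-\hh_i)+\Ih(\mm_{i+1}-\mm_i)\big).
\]
The error bounds for the trapezoidal rule, for $\Jh$, and for $\Ih$ give $\|\widetilde\rr^i\|_\Omega\lesssim h+k^2$. By~\eqref{eq:midpoint},
\begin{equation}\label{eq:herr}
\|\xx^j\|_{\Hc}^2\lesssim\|\xx^0\|_{\Hc}^2+\varepsilon^2+\mathrm{Err}_j .
\end{equation}
Both formulas in~\eqref{eq:Theta} are second-order accurate at $t_{i+1/2}$. Hence,
\[
\|\hh_h^i-\hh_i\|_\Omega+\|\hh_h^{i,\Theta}-\hh(t_{i+1/2})\|_\Omega\lesssim\varepsilon+\sum_{l=i-1}^{i+1}\|\xx^l\|_\Omega,
\]
and~\eqref{eq:epsi} holds with $\sum_{l=i-1}^{i+1}\|\xx^l\|_\Omega^2$ added on the right. Together with~\eqref{eq:pb} and~\eqref{eq:herr}, this gives
\[
\mathrm{Err}_j\lesssim\|\ee^0\|_1^2+\|\xx^0\|_{\Hc}^2+\varepsilon^2+k\sum_{i\le j}\mathrm{Err}_i .
\]
For small $k$, the discrete Gronwall lemma bounds $\mathrm{Err}_j$, and then~\eqref{eq:herr} bounds $\|\xx^j\|_{\Hc}$. The approximation properties of $\Ih$ and $\Jh$ complete the proof.
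\end{proof}

\end{document}
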